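# Coherence of conjoined conditionals under arbitrary logical dependencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilio and Sanfilippo proved that, under logical independence, the coherent prevision assessments on all conjunctions of $n$ conditional events form a simplex. They left the case of logical dependencies open. We describe the coherent set for every pattern of dependencies and determine exactly when it is convex. In that case it is always a simplex, and the criterion can be tested in polynomial time from the list of constituents. In every case the coherent set is contractible, although fixing some of its coordinates can produce the topology of any finite simplicial complex. As an application, we obtain sharp bounds for the conjunction of $n$ conditionals with a common consequent.

## 1. Setting and results

### 1.1 Notation

Fix conditional events $E_1|H_1,\dots,E_n|H_n$ with $H_i\neq\emptyset$, and put $[n]=\{1,\dots,n\}$. Encode a constituent by a word $w\in\{1,0,*\}^n$, where $w_i=1,0,*$ according as $E_iH_i$, $\overline E_iH_i$ or $\overline H_i$ holds. Put $s(w)=\{i:w_i\ne *\}$.

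Let $W$ be the set of logically possible words other than $*\cdots*$. It records the logical dependencies. For nonempty $S\subseteq[n]$, identify $\bigvee_{i\in S}H_i$ with
$$H_S=\{w\in W:s(w)\cap S\neq\emptyset\}.$$

An *assessment* is a real vector $x=(x_S)_{\emptyset\ne S\subseteq[n]}$, and we put $x_\emptyset=1$. Here $x_S$ is the prevision of the conjunction $\bigwedge_{i\in S}(E_i|H_i)$. By definition [9], this is the conditional random quantity with conditioning event $H_S$ and values
$$
q_S^x(w)=\begin{cases}0&\text{if }w_i=0\text{ for some }i\in S,\\ x_{S\setminus s(w)}&\text{otherwise.}\end{cases}
$$
In particular $q^x_S(w)=x_S$ for $w\notin H_S$.

A family $\mathcal A$ of nonempty subsets of $[n]$ is *hereditary* if it is closed under taking nonempty subsets. The definition above also makes sense for assessments on such a family.

We use the standard form of de Finetti coherence [9, Theorem 1]. An assessment $x$ on $\mathcal A$ is coherent if and only if, for every nonempty $\mathcal S\subseteq\mathcal A$, some probability vector $p$ on $H_{\bigcup\mathcal S}$ satisfies
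$$\sum_w p(w)\bigl(q_S^x(w)-x_S\bigr)=0\qquad(S\in\mathcal S).\tag{1}$$

By Möbius inversion, an assessment on all conjunctions corresponds to a unique signed measure $\pi$ of total mass 1 on $\{0,1\}^n$, given by
$$x_S=\pi\{y:y_i=1\text{ for all }i\in S\}.$$
The numbers $\pi(y)$ are the previsions of the *conditional constituents* of [9]. We identify $x$ with $\pi$. We write $\Pi$ for the set of coherent assessments, $\pi_I$ for the marginal of $\pi$ on the coordinates $I$, and $\Delta(U)$ for the simplex of probability distributions on a set $U$.

Define an associative product of words by
$$(uv)_i=\begin{cases}u_i&\text{if }u_i\neq*,\\ v_i&\text{otherwise.}\end{cases}$$
Let $w\pi$ be the image of $\pi$ under $z\mapsto wz$. Then $w\pi$ corresponds to the vector $(q_S^x(w))_S$, which is the point $Q_h$ of [9]. Finally, put
$$B=W\cap\{0,1\}^n,\qquad T=\{y\in\{0,1\}^n:y\text{ is a product of elements of }W\}.$$
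The set $T$ is nonempty, and $wT\subseteq T$ for $w\in W$. The convex hull $\mathcal I_{\mathcal B}$ of [9] is $\Delta(B)$.

### 1.2 Previous results

* Gilio and Sanfilippo [9, Theorems 15–17] proved that, if $E_1,\dots,E_n,H_1,\dots,H_n$ are logically independent, then $\Pi=\Delta(B)=\Delta(\{0,1\}^n)$ and $w\Pi\subseteq\Pi$ for all $w$. They showed that the characterization can fail under dependencies, and proposed the general case as future work.
* In [10] they proved that the Fréchet–Hoeffding bounds are sharp under logical independence. They also treated particular dependent pairs. For $E|H_1$ and $E|H_2$, the exact range is $x_1x_2\le x_{12}\le\min(x_1,x_2)$.
* Flaminio, Godo and Hosni [8] extended a positive probability canonically to a Boolean algebra of conditionals. Flaminio, Gilio, Godo and Sanfilippo [6, 7] treated full conditional probabilities and related this extension to previsions of compound conditionals.
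* Biazzo and Gilio [2] proved a connectedness property of coherent assessments on finite families of conditional random quantities.

Criterion (1) tests any single assessment. To my knowledge, the shape of $\Pi$ under general dependencies and the exact scope of the linear criterion of [9] had not been determined.

### 1.3 Results

Let $m=|W|$. For a strictly positive probability vector $p$ on $W$, define
$$
\pi_p(y)=\sum_{\substack{(w_1,\dots,w_m)\text{ an ordering of }W\\ w_1\cdots w_m=y}}\ \prod_{k=1}^m\frac{p(w_k)}{p(w_k)+\dots+p(w_m)}.\tag{2}
$$
Call a distribution *indecomposable* if it is not of the form $\pi_I\otimes\pi_{[n]\setminus I}$ with $\emptyset\ne I\ne[n]$.

**Theorem A (arbitrary dependencies).** *The following are equivalent.*

(a) *$\pi$ is coherent.*

(b) *$\pi$ is a limit of distributions $\pi_p$.*

(c) *$\pi$ is a probability distribution, and $\pi=\pi_{I_1}\otimes\dots\otimes\pi_{I_r}$ for an ordered partition $(I_1,\dots,I_r)$ of $[n]$ with the following property. For each $k$, some probability vector $p_k$ on $W$ satisfies*
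$$\pi_{I_k}=\sum_wp_k(w)(w\pi)_{I_k},$$
*with $p_k(H_i)>0$ for $i\in I_k$ and $p_k(H_i)=0$ for $i\in I_{k+1}\cup\dots\cup I_r$.*

*An indecomposable probability distribution $\pi$ is coherent if and only if $\pi\in\operatorname{conv}\{w\pi:w\in W\}$. Moreover, $\Pi$ is compact, $w\Pi\subseteq\Pi$ for all $w\in W$, and*
$$\Delta(B)\subseteq\Pi\subseteq\operatorname{conv}\Pi=\Delta(T).$$

Thus $T$ indexes the conditional constituents that are not forced to vanish.

The next theorem is the main result. It says exactly when nonnegativity and normalization of their previsions suffice for coherence. Call $E_i|H_i$ *proper* if both $E_iH_i$ and $\overline E_iH_i$ are possible. An improper conditional gives a coordinate that is constant on $T$. Deleting it changes $\Pi$ only by an affine isomorphism, so assuming properness loses nothing.

**Theorem B (exact scope of linear criteria).** *Suppose all $E_i|H_i$ are proper. The following are equivalent.*

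(a) *$\Pi$ is convex.*

(b) *$\Pi=\Delta(T)$.*

(c) *Every nonempty subset of $T$ is the support of a coherent $\pi$.*

(d) *For every $y\in T$ there is $w\in W$ such that $wz\in\{y,z\}$ for all $z\in T$.*

*Given $W$, these conditions can be decided in time polynomial in $n$ and $|W|$.*

This gives the weakest possible hypotheses for the two characterizations in [9].

**Corollary 1.** *For any family of conditional events:*

(i) *$\Pi=\mathcal I_{\mathcal B}$ if and only if $B\ne\emptyset$ and $wB\subseteq B$ for all $w\in W$.*

(ii) *$\Pi=\Delta(\{0,1\}^n)$ if and only if all $2^n$ constituents inside $H_1\cdots H_n$ are possible.*

When convexity fails, contractibility remains.

**Theorem C (contractibility).** *The set $\Pi$ is always contractible. More generally, let $\mathcal A\subseteq\mathcal A'$ be hereditary families, with $\mathcal A$ possibly empty. The coherent extensions to $\mathcal A'$ of a coherent assessment on $\mathcal A$ form a nonempty, compact, contractible semialgebraic set.*

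**Corollary 2.** *Let $E,H_1,\dots,H_n$ be logically independent, and fix $x_i=P(E|H_i)\in[0,1]$. Over all coherent extensions, the prevision of $\bigwedge_i(E|H_i)$ ranges exactly over*
$$\Bigl[\,\prod_i x_i,\ \min_i x_i\,\Bigr].$$

Heredity is essential in Theorem C.

**Theorem D (universality).** *Let $K\subseteq[0,1]^d$ be the common zero set of finitely many integer polynomials. There are conditional events, each with antecedent $H$ or $\overline H$, and rational values for some of the $x_S$ with $|S|\le2$, such that the coherent assessments taking these values form a set homeomorphic to $K$. In particular, every finite simplicial complex occurs.*

**Attribution.** Formula (2) is known. It is the canonical extension of [8], it expresses van Fraassen's repeated-trial semantics [16], and it is the Brown–Diaconis stationary distribution [4]. Accordingly, the equivalence (a)⇔(b) of Theorem A is close to [6, 7]; we include a direct proof. The new contributions are the factorization criterion in Theorem A, Theorems B–D, and the two corollaries (Corollary 2 for $n\ge3$).

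## 2. Full conditional probabilities

Let $X$ be the set of families $P=(P(\cdot|A))_{\emptyset\ne A\subseteq W}$, where $P(\cdot|A)$ is a probability vector on $A$ and
$$P(w|A')=P(w|A)\,P(A|A')\qquad(w\in A\subseteq A').\tag{3}$$
This is a compact semialgebraic set. A strictly positive probability vector on $W$ defines an element of $X$ by conditioning. These elements form a subset $X^\circ$, which we identify with the open simplex.

For $w\in H_S$, the value $q_S^x(w)$ involves only coordinates $x_{S'}$ with $S'\subsetneq S$. So the equations
$$x_S=\sum_{w\in H_S}P(w|H_S)\,q_S^x(w)\tag{4}$$
recursively define a polynomial map $P\mapsto x=\Phi(P)$.

For an assessment $a$ on a hereditary family $\mathcal A$, put $F_a=\{P\in X:\Phi(P)|_{\mathcal A}=a\}$. Induction on $|S|$ gives
$$F_a=\Bigl\{P\in X:\sum_{w\in H_S}P(w|H_S)\bigl(q_S^a(w)-a_S\bigr)=0\text{ for all }S\in\mathcal A\Bigr\}.\tag{5}$$

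**Lemma 1.** *The assessment $a$ is coherent if and only if $F_a\ne\emptyset$. In particular, $\Pi=\Phi(X)$.*

*Proof.* If $P\in F_a$, then $p=P(\cdot|H_{\bigcup\mathcal S})$ solves (1), by (3) and (5).

The converse is the usual construction by zero layers [5]. Put $\mathcal S_1=\mathcal A$. While $\mathcal S_k\neq\emptyset$, choose a solution $p_k$ of (1) for $\mathcal S_k$, and put
$$\mathcal S_{k+1}=\{S\in\mathcal S_k:p_k(H_S)=0\}\subsetneq\mathcal S_k.$$
When the process stops, append a strictly positive vector to the list $p_1,p_2,\dots$.

Define $P(\cdot|A)=p_k(\cdot|A)$, where $k$ is the first index with $p_k(A)>0$. Identity (3) is clear if $A$ and $A'$ have the same index, and otherwise both sides vanish. If $S\in\mathcal A$ and $H_S$ has index $k$, then $S\in\mathcal S_k$. Dividing (1) by $p_k(H_S)$ gives the equation in (5). ∎

It is known that $X^\circ$ is dense in $X$ [14] and that $X$ is a ball [13]. We need the following explicit approximation.

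**Lemma 2.** *There is a homotopy $R_t:X\to X$, $0\le t<1$, such that $R_0$ is the identity, $R_t(X)\subseteq X^\circ$ for $t>0$, and*
$$|(R_tP)(w|A)-P(w|A)|\le t\qquad(w\in A\subseteq W).$$

*Proof.* Order $W$ at random, drawing each successive element from $P(\cdot|A')$, where $A'$ is the set not yet drawn. Let $r(w)$ be the position of $w$. For $t>0$, let $R_tP$ be the strictly positive probability vector
$$w\longmapsto \frac{\mathbb E\,t^{r(w)}}{t+t^2+\dots+t^m}.$$
It depends continuously on $(P,t)$.

Fix $A$ and put $\tau=\min_{w\in A}r(w)$. As long as no element of $A$ has been drawn, the remaining set contains $A$. Hence (3) gives
$$\Pr(r(w)=\tau=k)=\Pr(\tau=k)\,P(w|A)\qquad(w\in A).$$
Therefore $\mathbb E\,t^{r(w)}=c\,P(w|A)+b_w$, where
$$c=\mathbb E\,t^\tau,\qquad b_w=\mathbb E\bigl[t^{r(w)}\mathbf 1_{r(w)>\tau}\bigr]\ge0.$$
Positions are distinct, so $\sum_{w\in A}b_w\le ct/(1-t)$. Thus $(R_tP)(\cdot|A)$ is a mixture giving weight at least $1-t$ to $P(\cdot|A)$. This proves the estimate, and hence continuity at $t=0$. ∎

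## 3. Proof of Theorem A

**Lemma 3.** *Let $\pi$ be a probability distribution and $J\subseteq[n]$. Suppose a probability vector $p$ on $W$ satisfies*
$$\pi_J=\sum_wp(w)(w\pi)_J.\tag{6}$$
*Put $I=\{i\in J:p(H_i)>0\}$. Then $\pi_J=\pi_I\otimes\pi_{J\setminus I}$.*

*Proof.* Take independent random words $Z\sim\pi$ and $\xi_1,\xi_2,\ldots\sim p$. Since $(w\pi)_J$ depends on $\pi$ only through $\pi_J$, iterating (6) shows that $(\xi_1\cdots\xi_NZ)_J$ has law $\pi_J$ for every $N$.

Almost surely, its coordinates in $J\setminus I$ are those of $Z$. Each coordinate $i\in I$ eventually equals the first entry of $(\xi_1)_i,(\xi_2)_i,\dots$ that differs from $*$. The limit therefore has law $\pi_J$, and its parts on $I$ and $J\setminus I$ are independent. ∎

Apply (1) to the family of all nonempty subsets of a nonempty set $J$. This shows that **every coherent $\pi$ satisfies (6) for some $p$ supported on $H_J$.**

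**(a)⇔(b).** Let $p$ be strictly positive and let $\xi_1,\xi_2,\dots$ be independent with law $p$. The products $\xi_1\cdots\xi_N$ almost surely stabilize at a word $Y\in T$. Repeated factors do not affect a product. The order of first appearances is that of sampling without replacement from $p$. Hence $Y$ has law $\pi_p$.

Conditioning on $\xi_1$ gives $\pi_p=\sum_wp(w)\,w\pi_p$. Thus $\pi_p$ satisfies the equation in (1) for every $S$, with this $p$. Dividing by $p(H_S)$ gives (4), so $\Phi(p)=\pi_p$. By Lemmas 1 and 2, $\Pi=\Phi(X)$ is compact and equals the closure of $\Phi(X^\circ)$. In particular, $\Pi\subseteq\Delta(T)$.

**(a)⇒(c).** We have just seen that $\pi$ is a probability distribution. Put $J_1=[n]$. While $J_k\ne\emptyset$, choose $p_k$ on $H_{J_k}$ satisfying (6) for $J_k$, and put
$$I_k=\{i\in J_k:p_k(H_i)>0\}\neq\emptyset,\qquad J_{k+1}=J_k\setminus I_k.$$
Lemma 3 gives $\pi_{J_k}=\pi_{I_k}\otimes\pi_{J_{k+1}}$. Taking the marginal of (6) on $I_k$ gives the required equation.

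**(c)⇒(a).** Given $\mathcal S$, put $I=\bigcup\mathcal S$. Let $I_k$ be the first block meeting $I$, and put $J=I_k\cup\dots\cup I_r\supseteq I$. Whenever $p_k(w)>0$, we have
$$(w\pi)_J=(w\pi)_{I_k}\otimes\pi_{J\setminus I_k}.$$
So $p_k$ satisfies (6), and hence the equations in (1). The terms with $w\notin H_I$ vanish, and $p_k(H_I)>0$. Thus $p_k(\cdot|H_I)$ is a solution of (1) on $H_I$.

**The remaining assertions.** Every coherent $\pi$ satisfies (6) with $J=[n]$. Conversely, suppose an indecomposable distribution satisfies this equation. Lemma 3 forces $p(H_i)>0$ for all $i$, so (c) holds with one block.

If $\pi\in\Delta(B)$, then (c) holds with one block and $p_1=\pi$, since $w\pi=\delta_w$ for $w\in B$.

Next let $p$ be strictly positive, and put $p'=(1-\varepsilon)\delta_w+\varepsilon p$ with $0<\varepsilon<1$. Generate a $p'$-sequence by inserting extra copies of $w$ into an independent $p$-sequence. With probability $1-\varepsilon$ the first term is an inserted copy. On that event the product has law $w\pi_p$, because later copies have no effect. Thus $\pi_{p'}\to w\pi_p$ as $\varepsilon\to0$. By (b) and continuity, $w\Pi\subseteq\Pi$.

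Finally, let $y=w_1\cdots w_k\in T$ and take any $\pi\in\Pi$. Then $\delta_y=w_1\cdots w_k\pi\in\Pi$. Hence $\operatorname{conv}\Pi=\Delta(T)$. ∎

## 4. Proof of Theorem B and Corollary 1

By properness, each coordinate takes both values on $T$: start a product with a word that has the desired value there. Call a word $w$ as in (d) a *witness* for $y$.

Theorem A gives (a)⇔(b), and (b)⇒(c) is immediate.

**(c)⇒(d).** Fix $y\in T$, and put $D(z)=\{i:z_i\ne y_i\}$. Call $z\in T$ *maximal* if $D(z)$ is inclusion-maximal among the sets $D(z')$, $z'\in T$. Let $U$ consist of $y$ and all maximal words.

Choose a coherent $\pi$ with support $U$, and write $\pi=\sum_wp(w)\,w\pi$. Since $\pi(y)>0$, some $w$ has $p(w)>0$ and $(w\pi)(y)>0$. The first inequality implies $wU\subseteq U$. The second implies that $w$ agrees with $y$ on $s(w)$, so
$$D(wz)=D(z)\setminus s(w)\qquad(z\in T).\tag{7}$$

Let $z$ be maximal. Then $wz\in U$ and $D(wz)\subseteq D(z)$, so $wz=y$ or $wz=z$. By (7), $D(z)$ is either contained in $s(w)$ or disjoint from it.

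This alternative passes to subsets, and every $D(z)$ with $z\in T$ lies in a maximal one. Using (7) again, we get $wz\in\{y,z\}$ for all $z\in T$.

**(d)⇒(b).** Choose a witness $w_y$ for each $y\in T$, and let $\pi\in\Delta(T)$. Define a $T\times T$ matrix by
$$M(y,z)=\delta_y(z)+\pi(z)-(w_y\pi)(z).$$
Its rows sum to 1, and its diagonal entries are nonnegative. If $z\ne y$, the only element of $T$ that $w_y$ can send to $z$ is $z$ itself. Hence $(w_y\pi)(z)\le\pi(z)$, and $M$ is a stochastic matrix.

Let $\lambda$ be a stationary probability vector of $M$. The equation $\lambda M=\lambda$ reads
$$\pi=\sum_{y\in T}\lambda(y)\,w_y\pi.$$
By Theorem A, every indecomposable $\pi\in\Delta(T)$ is therefore coherent.

It remains to show that these distributions are dense. Fix $i\ne j$. The projection of $T$ to these two coordinates is a subset of $\{0,1\}^2$ on which neither coordinate is constant. It therefore contains two points differing in both coordinates. The uniform distribution on two corresponding words of $T$ gives coordinates $i$ and $j$ nonzero covariance.

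So this covariance is a nonzero polynomial on $\Delta(T)$. On a dense subset of $\Delta(T)$ all these finitely many polynomials are nonzero, and there $\pi$ is indecomposable. Since $\Pi$ is closed, (b) follows.

**The algorithm.** Every $w\in W$ moves some $z\in T$: take $i\in s(w)$ and $z$ with $z_i\ne w_i$. If $w$ is a witness for $y$, then $y=wz$. A word thus witnesses at most one $y$, and (d) forces $|T|\le|W|$.

Compute one $y_0\in T$ by multiplying all elements of $W$. Since $yy_0=y$ for every $y\in T$, breadth-first search from $y_0$ under left multiplication by $W$ generates $T$. Reject as soon as more than $|W|$ words appear. Otherwise test (d) directly. This takes $O(n|W|^3)$ operations. ∎

**Proof of Corollary 1.** (i) By Theorem A, $\Pi=\Delta(B)$ if and only if $T=B$. If $T=B$, then $B$ is nonempty and stable under left multiplication by $W$. Conversely, suppose $B$ has these two properties and take $b\in B$. Every $y\in T$ is a product of elements of $W$, so $y=yb\in B$.

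(ii) Sufficiency follows from $\Delta(B)\subseteq\Pi$. For necessity, note that $T=\{0,1\}^n$, so all the conditionals are proper. Let $w$ witness $y$, and let $\bar y$ be the complementary word. From $wy=y$ and $s(w)\neq\emptyset$ we get $w\bar y\ne\bar y$. Hence $w\bar y=y$, which forces $w=y$. Thus $y\in B$. ∎

**Example.** Convexity is strictly more general than the condition $\Pi=\mathcal I_{\mathcal B}$. Let
$$W_0=\{0^n\}\cup\{1^k*^{\,n-k}:1\le k\le n\}.$$
Then $T=\{1^k0^{n-k}:0\le k\le n\}$. The word $0^n$ witnesses itself, and $1^k*^{\,n-k}$ witnesses $1^k0^{n-k}$. So $\Pi$ is an $n$-dimensional simplex, whereas $\mathcal I_{\mathcal B}$ is a segment. For $n=2$, this is the family $\{(\overline H\vee E)|\Omega,\ E|H\}$.

## 5. Proof of Theorem C and Corollary 2

We use three standard facts.

1. Polynomial images of semialgebraic sets are semialgebraic, and compact semialgebraic sets are homeomorphic to finite simplicial complexes [3]. In particular, compact semialgebraic sets are locally contractible and are retracts of Euclidean neighbourhoods [12, Theorem A.7].
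2. A continuous surjection between compact connected polyhedra, whose fibres are contractible and locally contractible, induces isomorphisms on all homotopy groups. This is a special case of Smale's theorem [15].
3. A connected polyhedron with trivial homotopy groups is contractible (Whitehead's theorem [12]).

**Lemma 4.** *Take finitely many nonempty sets $A_j\subseteq W$ and functions $g_j:A_j\to\mathbb R$. Put $\ell_j(P)=\sum_{w\in A_j}P(w|A_j)g_j(w)$. If*
$$F=\{P\in X:\ell_j(P)=0\text{ for all }j\}$$
*is nonempty, then it is contractible.*

*Proof.* By fact 1, there is a retraction $\rho$ onto $F$ from a neighbourhood of $F$ in $X$. By compactness, for some $\varepsilon>0$ this neighbourhood contains
$$F^\varepsilon=\{P\in X:|\ell_j(P)|\le\varepsilon\text{ for all }j\}.$$
By Lemma 2, there is $t_0>0$ with $R_t(F)\subseteq F^\varepsilon$ for $0\le t\le t_0$. Thus the inclusion $F\to F^\varepsilon$ is homotopic to a map into $F^\varepsilon\cap X^\circ$.

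In the open simplex, this last set is defined by the inequalities
$$\Bigl|\sum_{w\in A_j}p(w)g_j(w)\Bigr|\le\varepsilon\,p(A_j),$$
so it is convex. The inclusion $F\to F^\varepsilon$ is therefore null-homotopic. Composing with $\rho$ contracts $F$. ∎

**Proof of Theorem C.** Let $a$ be coherent on $\mathcal A$, and let $Z$ be the set of its coherent extensions to $\mathcal A'$. By Lemma 1, $F_a$ is nonempty and the polynomial map
$$F_a\to Z,\qquad P\mapsto\Phi(P)|_{\mathcal A'},$$
is onto. By (5) and Lemma 4, $F_a$ is contractible. Hence $Z$ is nonempty, compact, connected and semialgebraic.

The fibre over $b\in Z$ is $F_b$. It is compact and semialgebraic, and it is contractible by (5) and Lemma 4. Facts 1–3 now show that $Z$ is contractible. ∎

**Remark.** The same proof applies to any finite family of finite-valued conditional random quantities $G_j|A_j$. Take $W$ to be its set of constituents and put $\Phi_j(P)=\sum_wP(w|A_j)G_j(w)$. The set of coherent assessments is again contractible. This strengthens the connectedness property of precise assessments in [2].

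**Proof of Corollary 2.** Here $W$ consists of all words, other than $*^n$, that use only the letters $\{1,*\}$ or only the letters $\{0,*\}$. The upper bound holds because $\pi$ is a probability distribution.

For the lower bound, let $p$ be strictly positive. Generate the random ordering in (2) from independent exponential times $\tau_w$ with rates $p(w)$. The resulting product $Y$ has $Y_i=1$ exactly when
$$\min_{w:\,w_i=1}\tau_w<\min_{w:\,w_i=0}\tau_w.$$
No word contains both a 0 and a 1. So, after reversing the sign of $\tau_w$ for the words containing a 1, all these events and their intersections are increasing.

Harris's inequality [11] states that increasing events of independent random variables are nonnegatively correlated. It gives $x_{[n]}\ge\prod_ix_i$ for $\pi_p$. By Theorem A(b), the inequality holds on all of $\Pi$.

The lower bound is attained by the product distribution. Indeed, Theorem A(c) holds with singleton blocks, where $p_i$ gives masses $x_i$ and $1-x_i$ to the two words with $s(w)=\{i\}$.

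For the upper bound, assume $x_1\ge\dots\ge x_n$, and put $x_0=1$, $x_{n+1}=0$. Give mass $x_k-x_{k+1}$ to $1^k0^{n-k}$. This distribution has the required marginals, and $x_{[n]}=x_n$. It is coherent for the set $W_0$ of the Example. Since $W_0\subseteq W$, criterion (1) shows that it is coherent for $W$.

By Theorem C, the coherent extensions of $(x_1,\dots,x_n)$ form a connected set. So every intermediate value occurs. ∎

## 6. Proof of Theorem D

**Step 1: reduction to reciprocals.** We find rational polytopes $L,L'\subseteq[0,\infty)^N$ such that $K$ is homeomorphic to
$$\{(u,v)\in L\times L':u_iv_i=1\text{ for all }i\}.\tag{8}$$
We use the familiar device of expressing products through inversion, as in [1].

For $t\in[0,1]^d$, put $u_i=1+t_i$ for $i\le d$. Introduce variables for monomials in the $u_i$ by successive equations $c=ab$, until all the defining equations of $K$ become linear. Replace each equation $c=ab$ by the following equations, in which $e$ and the primed variables are new:
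$$e=a+b,\qquad 2c=e''-a''-b'',$$
$$h'=h+1,\qquad \frac1{h''}=\frac1h-\frac1{h'}\qquad(h=a,b,e).$$
These force $h''=h^2+h$, and hence $c=ab$.

Call all the variables $u_1,\dots,u_N$. Each is a uniquely determined polynomial function of $t$, with values in $[1,C]$ for some integer $C$. Each equation is linear either in the $u_i$ or in the $1/u_i$.

Let $L\subseteq[1,C]^N$ be defined by the equations of the first kind and by $u_1,\dots,u_d\le2$. Let $L'\subseteq[0,1]^N$ be defined by the equations of the second kind, with $v_i$ in place of $1/u_i$. This gives (8).

**Step 2: encoding a polytope by probabilities.** We find a finite set $\Omega_L\supseteq[N]$, subsets $G_j\subseteq\Omega_L$, and rational numbers $c_j$ and $\eta>0$ with the following property. The map $\alpha\mapsto(\alpha(i)/\eta)_{i\le N}$ is a bijection
$$\{\alpha\in\Delta(\Omega_L):\alpha(G_j)=c_j\text{ for all }j\}\longrightarrow L.$$

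After adding slack variables, $L$ is described by integer linear equations in nonnegative variables, all bounded by some integer $C'$. For each variable $u$, add a nonnegative variable $\bar u$ with $u+\bar u=C'$. Use these to remove negative coefficients.

Then replace each term $ku$ by a sum of $k$ new copies of $u$. A copy $\tilde u$ is defined by the equation $\tilde u+\bar u=C'$. Treat terms $k\bar u$ in the same way. Every equation now prescribes a sum of distinct variables, and all added variables are determined by the original ones.

Finally, scale all variables by a rational $\eta>0$ so small that their sum is always at most 1. Add one more variable for the remaining mass, and let $\Omega_L$ index the variables. Apply the same construction to $L'$, obtaining $\Omega_{L'}$, $G_j'$, $c_j'$ and $\eta'$.

**Step 3: the conditional events.** Take the disjoint union of $H=\Omega_L$ and $\overline H=\Omega_{L'}$ as the sample space. Use the conditional events
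$$\{\omega\}|H\ \ (\omega\in H),\qquad G_j|H,\qquad \{\omega\}|\overline H\ \ (\omega\in\overline H),\qquad G_j'|\overline H.$$
The words of $W$ correspond to the sample points.

For strictly positive $p$, the product $\xi_1\xi_2\cdots$ depends only on the first draw in $H$ and the first draw in $\overline H$. These are independent, with laws $\alpha=p(\cdot|H)$ and $\beta=p(\cdot|\overline H)$. The resulting assessment is a continuous injective function of $(\alpha,\beta)$, defined on all of $\Delta(H)\times\Delta(\overline H)$. By Theorem A(b), this function is a homeomorphism onto $\Pi$. Under it, $(\{\omega\}|H)\wedge(\{\omega'\}|\overline H)$ has prevision $\alpha(\omega)\beta(\omega')$.

Prescribe the probabilities $c_j$ for $G_j|H$ and $c_j'$ for $G'_j|\overline H$. For each $i\le N$, prescribe the prevision $\eta\eta'$ for the conjunction associated with the copies of $i$ in $H$ and in $\overline H$. The coherent assessments with these values form a set homeomorphic to (8), and hence to $K$.

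A finite simplicial complex on the vertex set $[d]$ is realized in $[0,1]^d$ by the equation $\sum_it_i=1$ together with the equations $\prod_{i\in\sigma}t_i=0$ for its nonfaces $\sigma$. This proves the last assertion. ∎
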